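\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\tA}{\tilde{\mathcal{A}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Gr}{Gr}

\title{Adelic Chern Forms of Pure Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a finite type scheme over a field of characteristic $0$. H\"ubl and Yekutieli attached Chern forms $c_i(\cE,\nabla)\in\Gamma(X,\cA_X^{2i})$ to an adelic connection $\nabla$ on a vector bundle $\cE$. We determine how these forms vary with $\nabla$, and deduce that $\nabla$ can always be chosen so that each $c_i(\cE,\nabla)$ has pure bidegree $(i,i)$ and is logarithmic with integer coefficients. The corresponding statement for the curvature is false: for $N\ge143$ the tautological bundle on $\Gr(2,N)$ has no adelic connection with curvature of bidegree $(1,1)$. This answers a question of H\"ubl and Yekutieli.
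\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Fix a field $k$ of characteristic $0$, a finite type $k$-scheme $X$, and a locally free sheaf $\cE$ of rank $r$. The Beilinson adeles $\cA_X^{p,q}$ resolve the De Rham complex, and are an algebraic substitute for smooth forms of type $(p,q)$. H\"ubl and Yekutieli \cite{HY} built a Chern--Weil theory on them. They use a commutative model $\tA_X$ with an integration map $\int_\Delta:\tA_X\to\cA_X$. A connection $\nabla$ over $\tA_X$, with curvature $R$, and an invariant polynomial $P$ of degree $m$ give a cocycle
\[ w_\nabla(P):=\int_\Delta P(R)\in\Gamma(X,\cA_X^{2m}). \]
Their main theorem says that such connections exist, that the class of $w_\nabla(P)$ does not depend on $\nabla$, and that for smooth $X$ the forms $c_i(\cE,\nabla):=w_\nabla(P_i)$ represent the Chern classes (\cite{HY} Corollary 3.12, Theorems 3.7 and 3.17). Here $P_1=\tr,\dots,P_r=\det$.

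A Hermitian holomorphic bundle has curvature of type $(1,1)$, so its Chern forms have type $(i,i)$. The connections constructed in \cite{HY} have neither property in general. For instance $w_\nabla(P_2)$ has a $(3,1)$ component, a multiple of $\tr(g^{-1}\rd g)^3$ where $g$ is a transition matrix. Question 3.21 of \cite{HY} asks whether curvature of bidegree $(1,1)$ can be achieved. We settle the problem both for the Chern forms and for the curvature.

\medskip\noindent\textbf{Prescribing the Chern Forms.}
Fix the components of $\nabla$ at the points of $X$. Varying the other components changes $w_\nabla(P)$ by $\rD\beta(P)$, where $\beta(P)$ vanishes on chains of length $0$. Theorem \ref{thm:pres} says that there is no other constraint. Every such $\beta$ occurs, for all $P$ at once, on the given bundle. The nearest analog we know is the realization of exact forms as Chern character forms on manifolds \cite{SS}, where the rank is allowed to grow.

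\medskip\noindent\textbf{Logarithmic Chern Forms.}
Theorem \ref{thm:pure} provides, for every $X$ and $\cE$, one connection with
\[ w_\nabla(P)\in\Gamma(X,\cA_X^{m,m}) \]
for all $P$ of all degrees $m$. The components of its Chern forms are integer combinations of forms $\dlog f_1\wedge\dots\wedge\dlog f_m$. So the denominators introduced by $\int_\Delta$ disappear, and cocycles of the same shape represent the Chern classes over any infinite field (Proposition \ref{prop:log}).

Parshin \cite{Pa2} constructed adelic Chern classes in Hodge cohomology. On surfaces there are integral adelic constructions of $c_2$ by Budylin \cite{Bu} and Osipov \cite{Os}, and Gorchinskiy \cite{Gor} developed adeles for $K$-sheaves. Our logarithmic cocycles come rather formally from the universal Chern classes in Milnor $K$-theory (cf.\ Goncharov \cite{Gon}). The new point is that they are the Chern forms of a connection.

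\medskip\noindent\textbf{Curvature of Bidegree $(1,1)$.}
One cannot go on to make the curvature pure. Theorem \ref{thm:no} says that for $N\ge143$ every adelic connection on the tautological bundle of $\Gr(2,N)$ has $R^{2,0}\neq0$. Thus the question in \cite{HY} has a negative answer, already in rank $2$ on a smooth projective variety. We have not tried to optimize $N$.

If $R^{2,0}=0$, each chain carries a polynomial family of flat connections. We show that suitable families have exponents, which behave like a Chern root of $\cE$ defined only up to sign. The signs can be fixed on a variety $Y$ whose image in $X$ has small codimension. Three choices of sign can be multiplied, and this gives a class on $Y\times_XY\times_XY$ that violates a Lefschetz theorem. The local analysis rests on Levelt--Turrittin theory \cite{Le} and on Goldman--Millson \cite{GM}. The last step is modeled on the connectedness theorems of Fulton--Hansen and Deligne (see \cite{FL}, and \cite{Ha} for Grassmannians).

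\section{Adeles and Adelic Connections}

We use the notation of \cite{HY} Sections 2 and 3. A chain $\xi=(x_0,\dots,x_q)$ is a sequence of successive specializations, $\cO_{X,\xi}$ is the Beilinson completion, and $\Delta_\xi=\Delta^q$ is the affine space $t_0+\dots+t_q=1$. We write $F^m$ for the forms of bidegrees $(p,q)$ with $p\ge m$. A connection has \emph{type} $(1,0)$ if $\nabla(\cE)\subset\tA_X^{1,0}(\cE)$.

Let $A_q:=\bigoplus_p\Gamma(X,\cA_X^{p,q})$, with the componentwise product. This is a commutative DGA, and $A_q^p$ is spanned by the forms $a_0\,\rd a_1\cdots\rd a_p$ with $a_i\in A_q^0$. Choosing a frame of $\cE$ at each point trivializes $\cE$ over $A_q^0$. Every chain is a degeneracy of a unique reduced chain, with the same completion, and faces of reduced chains are reduced. Hence a global section of $\tA_X$ is just a sequence $u_q\in\Omega(\Delta^q)\otimes A_q$ compatible with the face maps.

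\begin{lem}\label{lem:ext}
Let $h:=t_0\cdots t_q$. Every matrix $u_q$ with entries in $h\,\Omega(\Delta^q)\otimes A_q$ extends to a global section of $\tA_X(\mathcal{E}nd\,\cE)$, of the same bidegrees, that vanishes on chains of length $<q$.
\end{lem}

\begin{proof}
We may assume $u_q=h\omega\otimes a$. Lift $\omega$ to a form in independent variables $t_0,\dots,t_q$. Put $u_l:=\sum_\iota(h\omega)(t_{\iota(0)},\dots,t_{\iota(q)})\otimes\iota_*a$, where $\iota$ runs over the $q$-faces of $\Delta^l$. On the face $t_i=0$ the terms with $i\in\iota$ vanish, which gives the compatibility.
\end{proof}

Let $I^m$ be the space of invariant polynomials of degree $m\ge1$, and $\tilde P$ the polarization of $P\in I^m$. If $\nabla'=\nabla+\eta$ and $R_s$ is the curvature of $\nabla+s\eta$, then as usual
\begin{equation}\label{eq:tr}
P(R')-P(R)=\rD\,\mathrm{T}P,\qquad
\mathrm{T}P:=m\int_0^1\tilde P(\eta,R_s,\dots,R_s)\,\rd s .
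\end{equation}

\section{Prescribing the Chern Forms}

\begin{thm}\label{thm:pres}
Let $\nabla$ be an adelic connection on $\cE$. As $\nabla'$ runs over the connections that agree with $\nabla$ on chains of length $0$, the maps $w_{\nabla'}$ are exactly the maps $w_\nabla+\rD\beta$, where $\beta$ is any collection of linear maps
\[ \beta:I^m\to\bigoplus_{q\ge1}\Gamma(X,\cA_X^{2m-1-q,q}),\qquad m\ge1. \]
If $\nabla$ has type $(1,0)$ and $\beta(I^m)\subset F^m$, then $\nabla'$ can be chosen of type $(1,0)$.
\end{thm}

Two lemmas precede the proof. Fix $q\ge1$, and let $y_i:=t_i-\frac1{q+1}$ for $1\le i\le q$. Give $y_i$ and $\rd y_i$ \emph{weight} $1$.

\begin{lem}\label{lem:mom}
Let $\ell$ be a linear functional on a finite dimensional space $V\subset\Omega^q(\Delta^q_{\mathbb Q})$. There is $\phi\in h\mathbb Q[y]$, with any prescribed finite jet at $y=0$, such that $\int_{\Delta^q}\phi\omega=\ell(\omega)$ for all $\omega\in V$.
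\end{lem}

\begin{proof}
Any jet is attained, since $h(0)\neq0$. Let $u:=h\cdot(\sum y_i^2)^j$ with $j$ large. The integral of $uf^2$ over the real simplex is positive for $f\ne0$, so $u\mathbb Q[y]\to V^*$ is surjective. Adding a multiple of $u$ does not change the jet.
\end{proof}

\begin{lem}\label{lem:pert}
Suppose the connection matrix $\theta$ on $\Delta^q$ has no term of weight $0$. Let $p:=2m-1-q\ge0$, let $a_0,\dots,a_p\in A_q^0$, and let $M_1,\dots,M_m$ be diagonal matrices over $k$. There is a matrix $\eta$ of $1$-forms on $\Delta^q$, divisible by $h$ and without a term of weight $0$, such that $\int_{\Delta^q}\mathrm TP=0$ for $\deg P<m$, and
\[ \int_{\Delta^q}\mathrm TP=\pm m!\,\tilde P(M_1,\dots,M_m)\,a_0\,\rd a_1\cdots\rd a_p+\rd\gamma(P) \]
for $P\in I^m$, with $\gamma:I^m\to A_q^{p-1}$ linear. If $p\ge m$, then $\eta$ has bidegree $(1,0)$ and $\gamma(P)\in F^m$.
\end{lem}

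\begin{proof}
Put $e:=\max(0,q+1-m)$, so that $e\le m$ and $q-e\le m-1$. We take
\[ \eta=\sum_{j=1}^m\alpha_jM_j,\qquad\alpha_j=\phi_j\,b_j\,\rD g_j,\qquad\phi_j\in h\mathbb Q[y]. \]
Here $g_j:=y_j$ for $j\le e$, $b_j:=1$ for $j\le q-e$, and $b_m:=a_0$. There remain $p$ of the $g_j$ and $b_j$, and we let them be $a_1,\dots,a_p$.

Expand $\mathrm TP$ for $\deg P\le m$. We have $\eta^2=0$. Both $\alpha_j$ and $\rD\alpha_j$ are multiples of the odd element $\rD g_j$, so no index occurs twice in a term. Thus each term has the shape $\pi_J\wedge\omega\otimes a$, where $J$ is a nonempty set of at most $\deg P$ indices, $\pi_J$ is a product over $j\in J$ of $\phi_j$ or $\rd\phi_j$, and $\omega$ is a monomial in the $y_i,\rd y_i$. The weight of $\omega$ is at most some $d$ independent of the $\phi_j$. If $|J|=m$ and the term involves $\theta$, then this weight exceeds $e$.

Fix $L>d$. Choose $\phi_1,\dots,\phi_{m-1}$ in turn by Lemma \ref{lem:mom}, so that all terms with $\max J=j$ have integral zero, and so that modulo weights $>mL+e$
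\[ \phi_j\equiv y_{e+j}^L\quad(j\le q-e),\qquad\phi_j\equiv y_1^L\quad(q-e<j<m). \]
The lowest term of
\[ \omega_0:=\rd y_1\cdots\rd y_e\,\rd\phi_1\cdots\rd\phi_{q-e}\,\phi_{q-e+1}\cdots\phi_{m-1} \]
is a monomial of weight $e+(m-1)L$. Let $\ell$ extract the coefficient of this monomial, normalized by $\ell(\omega_0)=1$. By Stokes' Theorem the integral of a term with $m\in J$ can be written $(\int\phi_m\omega')\,a$. Choose $\phi_m$ vanishing at $0$, with $\int\phi_m\omega'=\ell(\omega')$ for $\omega_0$ and for the finitely many $\omega'$ that occur. If $|J|<m$, then $\omega'$ has only weights $<(m-1)L$ or $>mL+e$. If $|J|=m$ and the term involves $\theta$, it has only weights $>e+(m-1)L$. In both cases the integral is zero.

What remains is, for $P\in I^m$,
\[ (m-1)!\,\tilde P(M_1,\dots,M_m)\sum_j\alpha_j\prod_{i\ne j}\rD\alpha_i . \]
Any two summands differ by $\rD$ of a form divisible by $h$ and by all the $\rD g_j$. These differences account for $\rd\gamma(P)$, and $\gamma(P)\in F^m$ when $e=0$. Finally $\alpha_m\prod_{i<m}\rD\alpha_i=\pm\phi_m\omega_0\otimes a_0\,\rd a_1\cdots\rd a_p$.
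\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pres}]
By (\ref{eq:tr}) every $w_{\nabla'}$ has the stated form. Conversely fix the target $w_\nabla+\rD\beta$. It is unchanged if we replace $(\nabla,\beta)$ by $(\nabla+\eta,\beta-\int_\Delta\mathrm TP)$, or add a $\rD$-exact term to $\beta$. We use these moves to make $\beta$ zero.

Suppose $\beta$ vanishes on chains of length $<q$, where $q\ge1$. All perturbations will be made on $\Delta^q$ and extended by Lemma \ref{lem:ext}, which preserves this condition. First subtract from $\theta$ its weight $0$ part multiplied by $h/h(0)$. Then treat $m=1,2,\dots$ in turn. An invariant polynomial is determined by its values on diagonal matrices. So the length $q$ component of $\beta|_{I^m}$ is a finite sum of maps $P\mapsto\tilde P(M_1,\dots,M_m)a_0\,\rd a_1\cdots\rd a_p$. Lemma \ref{lem:pert} removes them one at a time, without affecting smaller $m$. The error $\rd\gamma$ is moved to length $q+1$ by adding $\pm\rD\gamma$.

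The complex $\cA_X$ is bounded, so only finitely many $m$ and $q$ occur. In the type $(1,0)$ case every move preserves the hypotheses.
\end{proof}

\section{Logarithmic Chern Forms}

Call a section of $\cA_X^{m,m}$ \emph{logarithmic} if its component at each chain $(x_0,\dots,x_m)$ is a $\mathbb Z$-linear combination of forms $\dlog f_1\wedge\dots\wedge\dlog f_m$ with $f_i\in\cO_{X,x_0}^\times$.

\begin{thm}\label{thm:pure}
Let $X$ be a finite type scheme over a field of characteristic $0$. Every locally free sheaf $\cE$ of finite rank $r$ has an adelic connection $\nabla$ of type $(1,0)$ such that $w_\nabla(P)\in\Gamma(X,\cA_X^{m,m})$ for all $m$ and all $P\in I^m$. In particular $\rD'w_\nabla(P)=\rD''w_\nabla(P)=0$. If $P\in\mathbb Z[P_1,\dots,P_r]$, then $w_\nabla(P)$ is logarithmic.
\end{thm}

Choose frames of $\cE$ on a finite open cover, and assign to each point a chart containing it. In characteristic $0$ this determines a connection $\nabla_0$ of type $(1,0)$ (\cite{HY} Corollary 3.12). The theorem follows from Theorem \ref{thm:pres} and the next proposition, since the monomials in the $P_i$ form a basis of the invariant polynomials.

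\begin{prop}\label{prop:log}
Let $k$ be an infinite field of any characteristic, and $P$ a monomial in the $P_i$ of degree $m\ge1$. There is a logarithmic cocycle $c_P\in\Gamma(X,\cA_X^{m,m})$ representing the corresponding monomial in the De Rham Chern classes of $\cE$. In characteristic $0$ one has $c_P-w_{\nabla_0}(P)=\rD\beta$, where $\beta\in F^m$ vanishes on chains of length $0$.
\end{prop}

\begin{proof}
For a noetherian scheme $Y$ let $\iota:Y^{\mathrm{cons}}\to Y$ be the map from the constructible topology, and put $\mathrm G:=\iota_*\iota^{-1}$. Since $Y^{\mathrm{cons}}$ is profinite and $\iota$ is onto, $\mathcal F\to\mathrm G^{\bullet+1}\mathcal F$ is a functorial acyclic resolution of any abelian sheaf. A section $s$ of $\mathrm G^{a+1}\mathcal F$ has a value $s(y_0,\dots,y_a)\in\mathcal F_{y_0}$ on each chain: evaluate at $y_a$, then at $y_{a-1}$, and so on. The cofaces omit points. By compactness all the values are germs of finitely many local sections of $\mathcal F$.

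Let $B_\bullet$ be the simplicial classifying scheme of $\mathrm{GL}_r$, and $C^{p,q,a}:=\Gamma(B_q,\mathrm G^{a+1}\Omega^p)$. Given a chain $(x_0,\dots,x_{a+q})$ in $X$, the transition matrices between the charts of $x_a,\dots,x_{a+q}$ define a morphism $g$ from a neighborhood of $x_a$ to $B_q$. For $s\in C^{p,q,a}$ set
\[ \Phi(s)(x_0,\dots,x_{a+q}):=g^*\bigl(s(gx_0,\dots,gx_a)\bigr). \]
For fixed $x_0$ this takes finitely many values in $\Omega^p_{X,x_0}$, so it is an adele. Clearly $\Phi$ commutes with $\rd$. Also
\[ \partial\Phi(s)=\Phi(\partial_{\mathrm G}s)+(-1)^a\Phi(\partial_Bs), \]
because the last term of the first sum on the right cancels the first term of the second. So $\Phi$ is a map of total complexes. On the quasi-isomorphic subcomplex $\Gamma(B_\bullet,\Omega^\bullet)$ it is pullback to the \v Cech complex followed by the usual map to adeles. Hence it induces pullback on cohomology.

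The Milnor $K$-sheaves $\mathcal K_m$ on smooth schemes satisfy the projective bundle formula (\cite{Ke}, \cite{EKM} \S53). Grothendieck's construction therefore gives Chern classes in $\rH^i(B_\bullet,\mathcal K_i)$, and $\dlog$ takes them to the De Rham Chern classes. Represent the monomial $P$ by a cocycle in $\bigoplus_{a+q=m}\Gamma(B_q,\mathrm G^{a+1}\mathcal K_m)$. Let $s_P$ be its $\dlog$, and put $c_P:=\Phi(s_P)$.

In characteristic $0$ we have $w_{\nabla_0}(P)=\Phi(b_P)$, where $b_P\in F^m\Gamma(B_\bullet,\Omega^\bullet)$ is given by the same formula for the universal transition matrices. This is the cocycle of \cite{BSS} and \cite{Du}, and it has the same De Rham class as $s_P$. Since $\rH^q(B_\bullet,\Omega^p)=0$ for $p\ne q$ \cite{Bo}, the map $\rH^{2m}(F^mC)\to\rH^{2m}(C)$ is injective. So $s_P-b_P$ is the coboundary of some $s\in F^mC$. Take $\beta:=\Phi(s)$. It vanishes in length $0$ because $B_0$ is a point.
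\end{proof}

\section{Families of Flat Connections}

From now on $k$ is algebraically closed of characteristic $0$. A \emph{differential field} is a field $B\supset k$ with a DGA structure over $k$ on the exterior algebra $\Omega_B$ of a finite dimensional $B$-module. Its cohomology is written $\rH^i(B)$. For $z=(z_1,\dots,z_l)$ put $B((z)):=B((z_l))\cdots((z_1))$, with the $\rd z_a$ adjoined. Taking constant terms gives
\[ \rH^\bullet(B((z)))=\rH^\bullet(B)\otimes\textstyle\bigwedge(\dlog z_1,\dots,\dlog z_l). \]

Let $T$ be an affine space over $k$, with differential $\rd_t$. Functions on $T$ are constants for $\rd$. For a function of $t$ alone we abbreviate $\rd_t$ to $\rd$. A \emph{family} over $B$ is a matrix $\theta\in\cO(T)\otimes\mathfrak{sl}_2(\Omega_B^1)$ with $\rd\theta+\theta^2=0$. Gauge transformations are by $\mathrm{GL}_2$, followed by removing the trace. Two families are \emph{formally equivalent} if they are gauge equivalent over $B[[s]]$ whenever $s$ is a system of affine coordinates centered at a closed point of $T$. Put
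\[ Q:=\tfrac12[\tr(\rd_t\theta\cdot\rd_t\theta)]\in\Omega^2(T)\otimes\rH^2(B), \]
where forms on $T$ commute with forms on $B$. The form $\rd_t\theta$ is a cocycle for the adjoint connection, and a gauge transformation depending on $t$ changes it by a coboundary. So $Q$ is gauge invariant.

Suppose that over $B((s))$ there is a horizontal line, with connection form $\omega$. Then $\rd_t[\omega]$ does not depend on the generator of the line, a second line gives its negative, and putting $\theta$ in triangular form shows that
\begin{equation}\label{eq:sq}
Q=(\rd_t[\omega])^2 .
\end{equation}
If $\rd_t[\omega]$ lies in $\Omega^1(T)\otimes\rH^1(B)$ we call it an \emph{exponent form}. For $T=\Delta^q$ we always take $s=(t_1,\dots,t_q)$ in this definition, so an exponent form is unique up to sign.

We use two elementary facts about additional variables $n=(n_1,n_2,\dots)$.
\begin{itemize}
\item A family with coefficients in $B[[n]]$ is formally equivalent to the pullback of its reduction to $B$. Indeed it has a frame that is horizontal in the $n$ directions.
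\item For a family pulled back from $B$ to $\Frac B[[n]]$ or $B((n))$, horizontal lines and exponent forms descend to $B$. Indeed the slope of such a line is killed by each $\partial/\partial n_i$.
\end{itemize}

For a family over $B((z))$ write
\[ Q=\sum_{a,b}Q_{ab}\dlog z_a\dlog z_b+2\sum_a\dlog z_a\cdot Q_a+Q', \]
where $Q_{ab}=-Q_{ba}$, $Q_a$ and $Q'$ are $2$-forms on $T$ with values in $\rH^0(B)$, $\rH^1(B)$ and $\rH^2(B)$. The forms $Q_{ab}$ depend only on the connection in the $z$ directions. So in Lemmas \ref{lem:fit} and \ref{lem:kur} and in Proposition \ref{prop:exp} we discard $\Omega_B^1$ and treat $B$ as a field of constants.

\begin{lem}\label{lem:fit}
Let $M$ be a finite dimensional flat connection over $F=B((z))$, and put $\nabla_a:=\nabla_{z_a\partial/\partial z_a}$. Let $M^{\mathrm u}$ consist of the vectors killed by a power of every $\nabla_a$. Then $F\otimes_BM^{\mathrm u}\to M$ is injective, and $M^{\mathrm u}\otimes\bigwedge(\dlog z)\to M\otimes\Omega_F$ is a quasi-isomorphism.
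\end{lem}

\begin{proof}
Write $F=F_1((z_1))$. By the Levelt--Turrittin decomposition \cite{Le}, the generalized kernel $M_1$ of $\nabla_1$ satisfies $F\otimes_{F_1}M_1\subset M$, and $\nabla_1$ is bijective on $M/M_1$. The other $\nabla_a$ make $M_1$ a flat connection over $F_1$. Now use induction on $l$.
\end{proof}

Fix a closed point $t^1\in T$, and apply this to the adjoint connection of $\theta(t^1)$. We get a Lie algebra $\fn$ over $B$ with $F\otimes\fn\subset\mathfrak{sl}_2(F)$, on which the trace form takes values in $B$. On $\fn$ we have $\nabla_a=\operatorname{ad}J_a$ for commuting nilpotents $J_a\in\fn$. If $\dim\fn\le1$ we take $J_a=0$. Otherwise $\fn$ has no center and all its derivations are inner.

\begin{lem}\label{lem:kur}
Over $F[[s]]$ the family is gauge equivalent to a \emph{normal form} $\theta(t^1)+\sum b_a\dlog z_a$, with $b_a\in\fn\otimes B[[s]]$ vanishing at $t^1$. There are $\la^1_a$, integral over $B[[s]]$, with
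\[ \la^1_a\la^1_b=\tfrac12\tr\bigl((J_a+b_a)(J_b+b_b)\bigr),\qquad Q_{ab}=\rd\la^1_a\wedge\rd\la^1_b . \]
The vector $\la^1$ is determined up to sign by the family, and is compatible with restriction to subspaces through $t^1$. If on such a subspace the family is formally equivalent to a pullback from $B((z_{e+1},\dots,z_l))$, then $\la^1_1,\dots,\la^1_e$ vanish on it.
\end{lem}

\begin{proof}
A quasi-isomorphism of DG Lie algebras induces an equivalence of their Maurer--Cartan groupoids over Artin rings (\cite{GM} Theorem 2.4). By Lemma \ref{lem:fit} the normal form therefore exists, the $J_a+b_a$ commute, and they are unique up to simultaneous conjugation. Commuting elements of $\mathfrak{sl}_2$ are proportional, so over $\Frac B[[s]]$ we can write $J_a+b_a=\mu_aA$. Put $\la^1_a:=\mu_a(\frac12\tr A^2)^{1/2}$. Direct computation gives $\frac12\tr(\rd_tb_a\wedge\rd_tb_b)=\rd\la^1_a\wedge\rd\la^1_b$. Normal forms restrict to subspaces. Pullback from $B((z_{e+1},\dots,z_l))$ does not change $\fn$, and it takes a normal form to a normal form with $J_a=b_a=0$ for $a\le e$.
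\end{proof}

Call the family \emph{nondegenerate} if the $Q_{ab}$ have coefficients in $k$ and span a space of dimension $\ge2$ over $k(T)$. Then a solution of $Q_{ab}=\alpha_a\wedge\alpha_b$ in $1$-forms, over any extension of $k(T)$, is unique up to a common sign. Indeed three of the $\alpha_a$ are independent, and the three planes they span in pairs determine their lines. Their wedge products then fix them up to a common sign, and they determine the others.

\begin{prop}\label{prop:exp}
For a nondegenerate family there are a squarefree polynomial $p\in\cO(T)$ and a vector $\mu\in\cO(T)^l$ such that $\la:=\sqrt p\,\mu$ satisfies $Q_{ab}=\rd\la_a\wedge\rd\la_b$. At each closed point $t^1$ one has $\la^1=\pm(\la-\la(t^1))$.
\end{prop}

\begin{proof}
Regard $\theta$ as one connection over $\overline{B(T)}((z))$. Since $Q\ne0$, the adjoint connection is not acyclic. By Lemma \ref{lem:fit} it has a nonzero horizontal section, and an eigenline of that section is horizontal. As in (\ref{eq:sq}) we get $Q_{ab}=\rd\la_a\wedge\rd\la_b$, where $[\omega]=\sum\la_a\dlog z_a$ and the $\la_a$ are algebraic functions of $t$. By uniqueness up to sign, $\rd\la_a\in\sqrt p\,\Omega^1_{k(T)}$ for a squarefree $p$. Galois averaging, and then specializing the constants to $k$, lets us take $\la=\sqrt p\,\mu$ with $\mu$ rational.

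Uniqueness also gives $\rd\la=\pm\rd\la^1$ at each $t^1$. So the rational function $p\mu_a^2$ is integral over $B[[s]]$, and hence regular at $t^1$. As $p$ is squarefree, $\mu_a$ is a polynomial.
\end{proof}

We call $\la$ the \emph{exponent}. The family is \emph{branched} if $p$ is not constant, and then $\la$ is unique up to sign. Otherwise $\la$ is polynomial, and unique up to sign and an additive constant. Suppose some of the indices $a$ already give a nondegenerate system on a subspace $T'$. Then $\la$ restricts to an exponent of that system. In particular, if that system is branched then so is the whole family.

\begin{lem}\label{lem:line}
Consider a nondegenerate family over $B((z))$, where $B$ is any differential field. Suppose that on an affine subspace $T_0$ it is formally equivalent to the pullback of a family $\theta_0$ over $B$, and that $p|_{T_0}$ is a nonzero constant. Fix a branch of $\la$ along $T_0$. Then the equations
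\[ Q_a=\rd\la_a\wedge\alpha\qquad(1\le a\le l) \]
have a unique solution $\alpha$. It is regular along $T_0$, and $\alpha|_{T_0}$ is an exponent form of $\theta_0$.
\end{lem}

\begin{proof}
At $t^1\in T_0$ we may assume $\fn=\mathfrak{sl}_2(B)$ and $J_a=0$. Bring the $z$ components of the connection to normal form. Since $j+\operatorname{ad}b_a$ is invertible for integers $j\neq0$, flatness shows that the other components do not involve $z$, and that the $b_a$ are horizontal. Here $\la^1=\la-\la(t^1)$ is a vector of power series. Choose $a$ with $\la^1_a\ne0$. The kernel of $b_a-\la^1_a$ on $B[[s]]^2$ is free of rank $1$, as $B[[s]]$ is factorial. A generator $e$ satisfies
\[ \nabla e=\Bigl(\sum_b\la^1_b\dlog z_b+\omega\Bigr)e,\qquad\omega\in\Omega_B^1[[s]]. \]
By (\ref{eq:sq}), $\rd_t[\omega]$ solves the equations. These are linear over $k(T)(\sqrt p)$, and by nondegeneracy they have at most one solution. So $\alpha$ is defined over that field and is regular at every $t^1\in T_0$. Hence $\alpha|_{T_0}$ is polynomial. Restrict $e$ to $T_0$ one coordinate at a time, first dividing by the largest power of that coordinate. This gives a horizontal line with the restricted connection form, and the line descends to $B$.
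\end{proof}

\section{Flags on the Grassmannian}

Let $X:=\Gr(2,N)$ with $N\ge143$, let $\cE$ be the tautological bundle, and put $\delta:=c_1^2-4c_2$. Recall that the Chow ring of $\Gr(2,N)$ agrees with $\mathbb Z[c_1,c_2]$ in degrees $\le N-2$. \emph{In this section and the next we assume that $\nabla$ is an adelic connection on $\cE$ with $R^{2,0}=0$.} Replacing the $(0,1)$ part of $\nabla$ by $\rD''$ does not change $R^{2,0}$, so we may assume $\nabla$ has type $(1,0)$.

Let $V$ be a smooth projective variety over an algebraically closed field $k'\supset k$, with a morphism to $X$. We denote its generic point by $v$, pull $\nabla$ back to $V$, and use Section 4 over $k'$. A \emph{test} of $V$ is a chain $\xi$ with a DGA homomorphism $\rho:\Omega_{V/k',\xi}\to\Omega_B$ to a differential field. The traceless part of the connection matrix gives a family $\theta_\rho$ over $B$ with parameter space $\Delta_\xi$. Tests can be restricted to faces of $\xi$, extended to larger fields, and pushed forward along morphisms.

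\begin{lem}\label{lem:tay}
Let $\rho$ be a test, and let $\tau:\Spec B[[n]]\to V$ extend the $B$-point given by $\rho$. There is a unique DGA homomorphism $\Omega_{V/k',\xi}\to\Omega_{B[[n]]}$ that lifts $\rho$ and extends $\tau^*$. If $x$ is the image under $\tau$ of the generic point, this \emph{Taylor lift} extends to a test on $(x,\xi)$ with values in $\Frac B[[n]]$.
\end{lem}

\begin{proof}
In \'etale coordinates $y$, the chain rule forces
\[ f\mapsto\sum_I\rho(\partial^If)\,(\tau^*y-\rho(y))^I/I!, \]
and this formula works. The extension exists because $\cO_{V,(x,\xi)}/\mathfrak m_x\cO_{V,(x,\xi)}=k'(x)\otimes_{\cO_V}\cO_{V,\xi}$.
\end{proof}

A \emph{flag} is a point $\varphi\in X(K((z_1,\dots,z_l)))$, where $K$ is finitely generated over $k$. Setting $z_1,\dots,z_l$ equal to $0$ in turn gives points $\varphi_a$ of $X$, whose images form a chain $\sigma=(x_0,\dots,x_l)$. The \emph{codimension} of $\varphi$ is that of $x_l$. Start from the test on $(x_l)$ given by $\varphi_l\in X(K)$, and apply Lemma \ref{lem:tay} $l$ times. We get a test on $\sigma$, and hence a family over $K((z))$. We call $\varphi$ nondegenerate or branched if this family is. It is \emph{pinned} if it is branched and its exponent is nonzero at the last vertex.

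Say that $V$ is \emph{attached} to $\varphi$ if $K\subset k'(V)$ and the generic point of $V$ maps to $X$ by $\varphi_l$. Let $\rho$ be a test of such a $V$, on a chain $\xi$ starting at $v$. Push it to $X$ and apply Lemma \ref{lem:tay} in the same way. We get a test $\varphi*\rho$ with values in $B((z))$, on the concatenation of $\sigma$ with the image of $\xi$. It has the following properties.
\begin{enumerate}
\item[(a)] It is compatible with extension of $B$ and with the faces of $\xi$ containing the first vertex. On $\Delta_\sigma$ its family is that of $\varphi$. On $\Delta_\xi$ it is formally equivalent to the pullback of $\theta_\rho$.
\item[(b)] Suppose $\xi$ is maximal and $\rho$ is the projection onto a factor $k'((u))$ of $\cO_{V,\xi}$, with parameters $u_i\in k'(V)$ (\cite{Ye} \S3.3). Then $K\subset k'((u))$ turns $\varphi$ into a longer flag, defined over a finitely generated subfield of $k'$. Its family is that of $\varphi*\rho$, by the uniqueness in Lemma \ref{lem:tay}. We call it a \emph{prolongation} of $\varphi$.
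\item[(c)] For any $\rho$, the forms $Q_{ab}$ of $\varphi*\rho$ are pullbacks of the forms $Q_{ab}$, $a,b\le l$, of some prolongation.
\end{enumerate}
To see (c), recall that $\cO_{V,\xi}$ is a finite product of domains. Each of them embeds in a factor of the completion along some maximal refinement of $\xi$, as one sees by normalizing successively along $\xi$ and using flatness of completions (cf.\ \cite{Ye} \S\S3.2--3.3). The test $\rho$ passes through one of these domains, and the construction of $\varphi*\rho$ can be carried out over that domain.

\begin{lem}\label{lem:gen}
Let $\varphi$ have codimension $c$, and let $Z:=\overline{\{x_l\}}$. Let $W'$ be the translate of a subvariety $W\subset X$ by the generic element of $\mathrm{GL}_N$. Over a suitable $k'$, each component of $Z\cap W'$ is the generically finite image of a variety attached to $\varphi$. The resulting prolongations have codimension $\le\dim W$.

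In particular, if $c\le N-4$, there is a surface $S$ attached to $\varphi$, with $\delta\cdot S\neq0$, whose prolongations have codimension $\le c+2$.
\end{lem}

\begin{proof}
The morphism $W'\to X$ is flat. So its points map to points of codimension $\le\dim W$, and each component $Z'$ of $Z\cap W'$ has codimension $c$ in $W'$ and dominates $Z$. Adjoin to $k'$ a transcendence basis of $K$ over $k(Z)$. A compositum of $K$ and $k'(Z')$ is then finite over $k'(Z')$, and we take a smooth projective model of it mapping to $Z'$. For the last assertion, $\delta\cdot[Z]\ne0$, so this class pairs nontrivially with a Schubert variety $W$ of dimension $c+2$.
\end{proof}

Let $S$ be a smooth projective surface mapping to $X$. A \emph{pair} $(C,y)$ is a curve $C\subset S$ with a branch at a closed point $y$. It gives a test on $(v,C,y)$ with values in $k'((u_1,u_2))$, where $u_1$ is an equation of $C$. Let $\Res$ be the coefficient of $\dlog u_1\dlog u_2$. By the adelic condition, for all but finitely many $C$ these families have no pole along $C$. By \cite{HY} Proposition 2.7 and Theorem 3.17, applied to $P(M)=\tr M^2-\frac12(\tr M)^2$, there is a universal $\gamma\in\mathbb Q^\times$ such that
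\begin{equation}\label{eq:num}
\gamma\,\delta\cdot S=\sum_{(C,y)}\int_{\Delta^2}\Res Q ,
\end{equation}
and the sum is finite.

The edges $[v,C]$ and $[v,y]$ carry tests with values in $B_C:=k'(C)((u_1))$ and $B_y:=\Frac\widehat\cO_{S,y}$. By Parshin's reciprocity laws \cite{Pa1}, a $2$-form over $B_C$ has finitely many nonzero residues, and their sum is zero. The same holds for a $2$-form over $B_y$ with poles only along algebraic curves. Now suppose we have $1$-forms $\psi_{C,y}$ on $\Delta^2$ with $\rd\psi_{C,y}=\Res Q$, zero for almost all $C$, whose restrictions to the edges $[v,C]$ and $[v,y]$ obey these two laws. Then Stokes' Theorem turns (\ref{eq:num}) into
\begin{equation}\label{eq:st}
\gamma\,\delta\cdot S=\sum_{(C,y)}\int_{[C,y]}\psi_{C,y}.
\end{equation}

\begin{prop}\label{prop:flag}
\begin{enumerate}
\item There is a nondegenerate flag of codimension $\le4$.
\item A branched flag of codimension $c\le N-4$ has a pinned prolongation of codimension $\le c+2$.
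\end{enumerate}
\end{prop}

\begin{proof}
1. Start with the generic point of $X$, a flag with $l=0$. Apply Lemma \ref{lem:gen} and (\ref{eq:num}) twice. We get a flag with $l=4$ and codimension $\le4$, such that $Q_{12}\ne0$, and $Q_{34}\neq0$ on the face $t_0=t_1=0$. Apply Lemma \ref{lem:kur} at the middle vertex, and put $q_a:=(\la^1_a)^2$. Then $q_1\neq0$ has some order $j\ge1$ in the ideal $I=(t_0,t_1)$, while $J:=\partial(q_3,q_4)/\partial(t_3,t_4)\notin I$. The value of $\rd q_1\wedge\rd q_3\wedge\rd q_4$ on $(t_0\partial_0+t_1\partial_1,\partial_3,\partial_4)$ is $jq_1J$ modulo $I^{j+1}$, and this is nonzero. So $\rd\la^1_1,\rd\la^1_3,\rd\la^1_4$ are independent, and the flag is nondegenerate.

\medskip\noindent
2. Take $S$ as in Lemma \ref{lem:gen}. Each pair $(C,y)$ gives a branched prolongation, with exponent $(\la_1,\dots,\la_l,\nu_1,\nu_2)$. Suppose none of them is pinned. Put $\nu:=\nu_1\dlog u_1+\nu_2\dlog u_2$ and
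\[ \psi_{C,y}:=\Res(\nu\cdot\rd_t\nu)=\nu_1\rd\nu_2-\nu_2\rd\nu_1 . \]
This is a polynomial form, independent of the sign of $\nu$. On the triangle $[v,C,y]$ its differential is $\Res Q$. By Lemma \ref{lem:kur} and Proposition \ref{prop:exp}, $\nu_1$ is constant on $[C,y]$, and for almost all $C$ it is constant on the whole triangle. It vanishes at $y$. Hence $\psi_{C,y}$ vanishes on $[C,y]$, and for almost all $C$ on the triangle. So (\ref{eq:st}) will give the contradiction $\delta\cdot S=0$, once the reciprocity laws are checked.

Let $\rho$ be the test on $[v,C]$ or on $[v,y]$, with field $B$, and let $\sqrt p\,\mu$ be the exponent of $\varphi*\rho$. For each pair containing this edge, restrict the exponent of the prolongation to the simplex of $\varphi*\rho$, choosing the sign so that $(\la_1,\dots,\la_l)=\sqrt p\,\mu$. Then $\rd\la_a\wedge\rd_t\nu$ is the image of $Q_a$. The $Q_a$ take values in a finite dimensional subspace $H\subset\rH^1(B)$, and in the second case $H$ is represented by forms over $\cO_{S,(v,y)}$. Let $\ell$ be a linear functional on $\prod\rH^1(k'((u)))$, the product over these pairs, which involves finitely many factors and kills the image of $H$. Then $\rd\la_a\wedge\rd\ell(\nu)=0$ for all $a$, so $\ell(\nu)$ is constant. It is also a rational multiple of $\sqrt p$, so it is zero. Thus the collection of all the $\nu$ is the image of one function with values in $H$, and the reciprocity laws apply to $\nu\cdot\rd_t\nu$.
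\end{proof}

\section{Curvature of Bidegree $(1,1)$}

\begin{thm}\label{thm:no}
Let $k$ be any field of characteristic $0$, and let $N\ge143$. Every adelic connection on the tautological bundle of $\Gr(2,N)$ has $R^{2,0}\ne0$. In particular none has curvature of bidegree $(1,1)$.
\end{thm}

After extending $k$, a counterexample would put us in the situation of Section 5. We derive a contradiction at the end of this section.

\begin{dfn}
An \emph{orientation} of $V$ assigns to every test $\rho$ an exponent form $\chi_\rho$ of $\theta_\rho$, compatibly with faces, field extensions and Taylor lifts. The last condition means that a Taylor lift of $\rho$, as a test on the same chain, receives the image of $\chi_\rho$.
\end{dfn}

Orientations pull back along morphisms. Given a test $\rho$ on $\xi$, let $\Spec B[[n]]\to V$ be the completion of $V_B$ at the $B$-point of $\rho$. Lemma \ref{lem:tay} gives a test $\rho^\sharp$ on $(v,\xi)$.

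\begin{prop}\label{prop:or}
Let $Y$ be attached to a nondegenerate flag $\varphi$. Suppose either that $\varphi$ is pinned, or that all its prolongations along $Y$ are unbranched. Then $Y$ has an orientation.
\end{prop}

\begin{proof}
For a test $\rho$ of $Y$ let $\la=\sqrt p\,\mu$ be the exponent of $\varphi*\rho^\sharp$. We choose a branch of $\la$ along $\Delta_\xi$.

In the unbranched case $p$ is constant, by (c). We require $\la$ to restrict to a fixed exponent of $\varphi$. In the pinned case fix an exponent of $\varphi$, and an index $a$ for which it has a value $c_a\ne0$ at the last vertex. By (a), Lemma \ref{lem:kur} and Proposition \ref{prop:exp}, $p\mu_a^2=c_a^2$ on all of $\Delta_{(v,\xi)}$. So $p$ is a nonzero constant there, and we take the branch with $\la_a=c_a$.

Lemma \ref{lem:line}, with $T_0=\Delta_\xi$, now gives an exponent form over $\Frac B[[n]]$. It descends to an exponent form $\chi_\rho$ over $B$. The chosen branches and the forms $Q_a$ are compatible with faces and field extensions, and hence so is the unique solution $\alpha$. Finally let $\rho'$ be the Taylor lift along $\tau$. Then $\rho'^\sharp$ is obtained from $\rho^\sharp$ by the field extension $n\mapsto n+\tau^*y-\rho(y)$, in \'etale coordinates $y$. This gives the last compatibility.
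\end{proof}

Suppose $V$ is oriented. For a prime divisor $C$ let $m_C\in k'$ be the residue along $C$ of $\int_{[v,C]}\chi\in\rH^1(k'(C)((u)))$. It vanishes when the family has no pole along $C$. So $L_V:=\sum m_CC$ is a divisor with coefficients in $k'$.

\begin{lem}\label{lem:root}
\begin{enumerate}
\item For $g:V'\to V$, the divisor $L_{V'}$ of the induced orientation is numerically equivalent to $g^*L_V$.
\item On an oriented surface $S$ one has $L_S^2=\gamma\,\delta\cdot S$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $y\in V$ be a closed point. The group $\rH^1(\Frac\widehat\cO_{V,y})$ has as a basis the classes $\dlog f_\fp$, where $\fp=(f_\fp)$ runs over the primes of height $1$. This follows from Weierstrass division by induction on the dimension. On the edge $[v,y]$ the form $\chi$ has no residue along a prime that is not a branch of a divisor of $V$, since the family has no pole there. If $\fp$ is a branch of $C$, apply Stokes' Theorem to the closed form $\chi$ on $[v,C,y]$, with values in the $\fp$-adic completion. On $[C,y]$ there is no residue along $\fp$. We obtain
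\begin{equation}\label{eq:loc}
\int_{[v,y]}\chi=\sum_Cm_C\dlog f_{C,y},
\end{equation}
where $f_{C,y}$ is a local equation of $C$ at $y$.

\medskip\noindent
1. We may assume $V'$ is a curve, with generic point $v'$. For a closed point $y'\in V'$ take the test on $(v',y')$ with values in $k'((u))$, push it to $V$, and apply $\sharp$. This gives a test on $(v,gv',gy')$ with values in $k'((u))((n))$. Take the coefficient of $\dlog u$ in
\[ \int_{[v,gy']}\chi=\int_{[v,gv']}\chi+\int_{[gv',gy']}\chi, \]
and sum over $y'$. The last term gives $\deg L_{V'}$. The middle term comes from a single class in $\rH^1(k'(V')((n)))$, and gives $0$ by the residue theorem. The leading coefficients in $n$ of the local equations of $C$ define a divisor on $V'$ in the class of $g^*\cO(C)$. So by (\ref{eq:loc}) the left side gives $\deg g^*L_V$.

\medskip\noindent
2. For a pair $(C,y)$ let $\nu=\nu_1\dlog u_1+\nu_2\dlog u_2$ be the primitive of $\chi$ that vanishes at the vertex $v$. Put $\psi_{C,y}:=\Res(\nu\cdot\rd_t\nu)$. By (\ref{eq:sq}), $\rd\psi_{C,y}=\Res Q$. For almost all $C$ we have $\nu_1=0$. On the two edges through $v$, $\nu$ comes from $B_C$ or from $B_y$, with poles along algebraic curves. So (\ref{eq:st}) applies. On $[C,y]$ we have $\nu_1=m_C$, and $\int\rd\nu_2$ is the multiplicity of $y$ in $L_{\tilde C}$, where $\tilde C$ is the normalization. Hence $\gamma\,\delta\cdot S=\sum m_C\deg L_{\tilde C}$, which equals $L_S^2$ by part 1.
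\end{proof}

The next lemma is purely topological.

\begin{lem}\label{lem:lef}
Let $f:Y\to X'=\Gr(2,N')$ be a morphism from a smooth irreducible complex projective variety. Suppose its image has codimension $c$ and $N'\ge3c+11$. Let $\Gamma_j$ be the $j$-fold fiber product of $Y$ over $X'$. Let $x\in\rH^2(Y,\mathbb C)$, and suppose some symmetric class $\zeta\in\rH^2(\Gamma_3,\mathbb C)$ pulls back to $\mathrm{pr}_2^*x$ under $\Gamma_2\to\Gamma_3$, $(y_1,y_2)\mapsto(y_1,y_1,y_2)$. Then $x$ is a multiple of $c_1$ on $f^{-1}(U)$, for some open $U\subset X'$ whose complement has codimension $\ge c+3$.
\end{lem}

\begin{proof}
Choose a Whitney stratification adapted to $\mathrm Rf_*\mathbb C$, and let $U$ be the union of the strata of codimension $\le e:=c+2$. Let $M$ be the space of $2\times N'$ matrices, and $M^\circ$ the open set of rank $2$, which is the frame bundle of $\cE$. Let $F$ be the frame bundle over $f^{-1}(U)$, with its map $h:F\to M$, and put $\mathcal G:=\mathrm Rh_*\mathbb C$. The complexes $\mathcal G^{\otimes j}$ are conical, so their cohomology is their stalk at $0$:
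\[ \rH^\bullet(M,\mathcal G^{\otimes j})=\rH^\bullet(F)^{\otimes j}. \]

We use the perverse t-structure \cite{BBD}. Over $U$ the complex $\mathcal G$ lies in ordinary degrees $\ge0$, and all strata have dimension $\ge2N'-e$. So it lies in ${}^pD^{\ge2N'-e}$ there. The same then holds on $M$, since direct image by an open immersion is left t-exact. Restriction to a hypersurface lowers such a bound by at most $1$, by Artin vanishing (\cite{BBD} 4.1.10). Restricting $\mathcal G^{\boxtimes j}$ to the diagonal of $M^j$ therefore gives $\mathcal G^{\otimes j}\in{}^pD^{\ge2N'-je}$. The complement of $M^\circ$ has dimension $N'+1$, so the cohomology of $\mathcal G^{\otimes j}$ with supports in it vanishes in degrees $<N'-1-je$. For $j\le3$ this number is at least $4$. Hence $\rH^2(M,\mathcal G^{\otimes j})\cong\rH^2(M^\circ,\mathcal G^{\otimes j})$.

Now $\rH^\bullet(\Gamma_j)=\rH^\bullet(X',(\mathrm Rf_*\mathbb C)^{\otimes j})$ maps to $\rH^\bullet(M^\circ,\mathcal G^{\otimes j})$. So for $j\le3$ we get maps $\rH^2(\Gamma_j)\to\rH^\bullet(F)^{\otimes j}$. They respect permutations and projections, and they turn restriction to a partial diagonal into the cup product. The image of $\zeta$ has the form
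\[ a_1+a_2+a_3+b_{12}+b_{13}+b_{23},\qquad a\in\rH^2(F),\quad b\in\rH^1(F)^{\otimes2}, \]
where the subscripts indicate the factors. Multiplying the first two factors gives
\[ (2a+\mathrm{cup}(b))\otimes1+1\otimes a+2b=1\otimes x . \]
Thus $b=0$, $a=x$ and $2a=0$, so $x$ vanishes on $F$. The kernel of $\rH^2(f^{-1}(U))\to\rH^2(F)$ is spanned by $c_1$.
\end{proof}

\begin{prop}\label{prop:noor}
Let $X'\cong\Gr(2,N')$ be a sub-Grassmannian of $X_{k'}$. Let $Y$ be a smooth projective variety mapping to $X'$, with image $Z$ of codimension $c$ in $X'$. If $N'\ge3c+11$, then $Y$ has no orientation.
\end{prop}

\begin{proof}
Suppose it has one. A smooth projective variety $V$ mapping to $\Gamma_3$ inherits three orientations of the same connection. On a given test they are $\epsilon_1\chi,\epsilon_2\chi,\epsilon_3\chi$ for some signs $\epsilon_i$. The form $\epsilon_1\epsilon_2\epsilon_3\chi$ is well defined, and its formation commutes with linear maps. So it defines a fourth orientation of $V$. Let $\zeta_V$ be the numerical class of its divisor. By Lemma \ref{lem:root}(1) the classes $\zeta_V$ are compatible with pullback. They are symmetric in the three projections. When the first two projections agree, $\zeta_V$ is the pullback of $L_Y$ by the third.

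The rest of the argument involves only finitely many varieties and identities between numerical classes, so we may assume $k'=\mathbb C$. For a smooth projective hypercovering $V_\bullet\to\Gamma_3$ one has
\[ \mathrm{Gr}^W_2\rH^2(\Gamma_3)=\ker\bigl(\rH^2(V_0)\to\rH^2(V_1)\bigr) \]
by \cite{De}. So the $\zeta_V$ come from a unique class $\zeta$ in the summand $I^{1,1}$ of Deligne's functorial splitting of $\rH^2(\Gamma_3,\mathbb C)$. By this uniqueness, on $\Gamma_3$ and on $\Gamma_2$, the class $\zeta$ satisfies the hypotheses of Lemma \ref{lem:lef} with $x=[L_Y]$. Thus $x=\kappa c_1$ over $U$ for some $\kappa\in\mathbb C$.

A general translate $W$ of a Schubert variety of dimension $c+2$ lies in $U$. Each component of $Z\cap W$ is the generically finite image of a smooth projective surface mapping to $Y$. On such a surface Lemma \ref{lem:root} gives $\kappa^2c_1^2=\gamma\delta$. Hence $(\kappa^2c_1^2-\gamma\delta)\cdot[Z]\cdot[W]=0$ for all $W$, and so $(\kappa^2c_1^2-\gamma\delta)\cdot[Z]=0$. This is impossible, since $c+2\le N'-2$ and both factors are nonzero polynomials in $c_1,c_2$.
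\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:no}]
Suppose first that there is a branched flag of codimension $\le42$. By Proposition \ref{prop:flag}(2) there is a pinned flag of codimension $\le44$. Let $Y$ be a smooth projective model of its field $K$ that maps to $X$. By Proposition \ref{prop:or} it is oriented. Since $N\ge3\cdot44+11$, this contradicts Proposition \ref{prop:noor}.

Otherwise take a nondegenerate flag $\varphi$ of codimension $c\le4$, by Proposition \ref{prop:flag}(1). Apply Lemma \ref{lem:gen} to $W=\Gr(2,23)$, which has dimension $42$. The class $[Z]$ restricts nontrivially to $W$, so $Z\cap W'$ is not empty. We get a variety $Y$ attached to $\varphi$, whose image has codimension $c$ in $W'$. All prolongations of $\varphi$ along $Y$ have codimension $\le42$, and so they are unbranched. By Proposition \ref{prop:or}, $Y$ is oriented. Since $23\ge3c+11$, this again contradicts Proposition \ref{prop:noor}.
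\end{proof}

\begin{thebibliography}{EKM}
\bibitem[BBD]{BBD} A. Beilinson, J. Bernstein and P. Deligne, Faisceaux pervers, Ast\'erisque \textbf{100} (1982).
\bibitem[Bo]{Bo} R. Bott, On the Chern--Weil homomorphism and the continuous cohomology of Lie groups, Adv. Math. \textbf{11} (1973), 289--303.
\bibitem[BSS]{BSS} R. Bott, H. Shulman and J. Stasheff, On the de Rham theory of certain classifying spaces, Adv. Math. \textbf{20} (1976), 43--56.
\bibitem[Bu]{Bu} R. Ya. Budylin, An adelic construction of Chern classes, Sb. Math. \textbf{202} (2011).
\bibitem[De]{De} P. Deligne, Th\'eorie de Hodge II, III, Publ. Math. IHES \textbf{40} (1971), 5--57; \textbf{44} (1974), 5--77.
\bibitem[Du]{Du} J. Dupont, ``Curvature and Characteristic Classes'', Lecture Notes in Math. \textbf{640}, Springer, 1978.
\bibitem[EKM]{EKM} R. Elman, N. Karpenko and A. Merkurjev, ``The Algebraic and Geometric Theory of Quadratic Forms'', AMS, 2008.
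\bibitem[FL]{FL} W. Fulton and R. Lazarsfeld, Connectivity and its applications in algebraic geometry, Lecture Notes in Math. \textbf{862}, Springer, 1981, 26--92.
\bibitem[GM]{GM} W. Goldman and J. Millson, The deformation theory of representations of fundamental groups of compact K\"ahler manifolds, Publ. Math. IHES \textbf{67} (1988), 43--96.
\bibitem[Gon]{Gon} A. B. Goncharov, Explicit construction of characteristic classes, Adv. Soviet Math. \textbf{16} (1993), 169--210.
\bibitem[Gor]{Gor} S. Gorchinskiy, Adelic resolution for homology sheaves, arXiv:0705.2597.
\bibitem[Ha]{Ha} J. Hansen, A connectedness theorem for flagmanifolds and Grassmannians, Amer. J. Math. \textbf{105} (1983), 633--639.
\bibitem[HY]{HY} R. H\"ubl and A. Yekutieli, Adelic Chern forms and applications, Amer. J. Math. \textbf{121} (1999), 797--839. Numbering as in arXiv:math/9811109.
\bibitem[Ke]{Ke} M. Kerz, The Gersten conjecture for Milnor $K$-theory, Invent. Math. \textbf{175} (2009), 1--33.
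\bibitem[Le]{Le} A. H. M. Levelt, Jordan decomposition for a class of singular differential operators, Ark. Mat. \textbf{13} (1975), 1--27.
\bibitem[Os]{Os} D. V. Osipov, Second Chern numbers of vector bundles and higher adeles, arXiv:1706.07354.
\bibitem[Pa1]{Pa1} A. N. Parshin, On the arithmetic of two-dimensional schemes I. Distributions and residues, Math. USSR Izv. \textbf{10} (1976), 695--729.
\bibitem[Pa2]{Pa2} A. N. Parshin, Chern classes, adeles and $L$-functions, J. reine angew. Math. \textbf{341} (1983), 174--192.
\bibitem[SS]{SS} J. Simons and D. Sullivan, Structured vector bundles define differential $K$-theory, Clay Math. Proc. \textbf{11} (2010), 579--599.
\bibitem[Ye]{Ye} A. Yekutieli, ``An Explicit Construction of the Grothendieck Residue Complex'', Ast\'erisque \textbf{208} (1992).
\end{thebibliography}

\end{document}
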